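\documentclass[twocolumn,secnumarabic,amsmath,amssymb,nofootinbib,floatfix]{revtex4}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\spec}{n_{\text{s}}}
\newcommand{\Ne}{N_{\text{e}}}
\newcommand{\zc}{z_{\text{c}}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Shift-Symmetric SUGRA Hybrid Inflation without the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model of supergravity (SUGRA) hybrid inflation in which a shift symmetry keeps the tree-level potential flat and the loop potential has no logarithmic growth. The superpotential is renormalizable, and the inflaton reaches the waterfall field only through mass mixing. The one-loop slope is finite and the potential approaches a plateau as $1/\phi^2$. The spectral index then tends to $\spec=1-3/(2\Ne)\simeq0.971$ instead of $0.98$, with no adjustment of the K\"ahler potential. The same loop makes the driving field heavy, and the waterfall point does not depend on the value of that field. As a result, the model can be added to a KKLT modulus sector with a single exponential, which was found to be impossible for the original shift-symmetric model. For a class of waterfall sectors with arbitrarily many fields, we show that the logarithm and the plateau are the only possibilities and determine when each occurs.
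\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric hybrid inflation~\cite{Linde,Copeland,DSS} ties the end of inflation to a phase transition near the unification scale. In its most economical form the inflaton potential is flat at tree-level and its slope is a calculable loop effect. In supergravity (SUGRA), however, generic K\"ahler terms give the inflaton a mass of the order of the Hubble rate $\Hub$. Antusch, Dutta and Kostka~\cite{ADK} solved this $\eta$-problem by combining a shift symmetry~\cite{KYY} with a superpotential that vanishes during inflation,
\begin{equation}\label{WADK}
W=\kappa S(H^2-M^2)+\frac{\lambda}{M_*}N^2H^2\,.
\end{equation}
Here $N$ contains the inflaton, $H$ is the waterfall field, and the F-term of the driving field $S$ supplies the vacuum energy. Two difficulties remain in models of this ``tribrid'' type.

The first is the spectral index. The loop potential is logarithmic, which gives $\spec\simeq1-1/\Ne\simeq0.98$ at $\Ne$ e-folds before the end of inflation. Current data give~\cite{Balkenhol}
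\begin{equation}\label{data}
\spec=\begin{cases}0.9682\pm0.0032&\text{(CMB)}\,,\\ 0.9728\pm0.0029&\text{(CMB and DESI)}\,.\end{cases}
\end{equation}
The usual remedy is a second contribution to the slope, whose size is fitted to the measurement. In Ref.~\cite{ADK} it comes from a K\"ahler coupling $|S|^2|H|^2$ with a coefficient of order ten in Planck units. Other approaches use tree-level K\"ahler terms~\cite{BKS,AN12}, as in the recent tribrid model of Ref.~\cite{IRA}, or soft terms~\cite{RSW}. In each case $\spec$ becomes an input.

The second is moduli stabilization. The KKLT mechanism~\cite{KKLT} needs a gravitino mass $m_{3/2}\gtrsim\Hub$~\cite{KL}. Mooij and Postma~\cite{MP} showed that it then displaces $S$ so far that the waterfall of Eq.~\eqref{WADK} fails. They rescued the model with a tuned two-exponential modulus sector, under the condition $m_{3/2}\lesssim(0.01\text{--}0.1)\sqrt3\,\Hub$. For standard hybrid inflation, a different way out is to multiply the superpotentials of the two sectors instead of adding them~\cite{DP}.

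In this paper we remove both difficulties by one change in the waterfall sector. We let the inflaton give mass to a pair of messengers that mix with the waterfall sector, so that it decouples from $S$ at large field values. The logarithm disappears and leaves a finite inverse-square potential, whose spectral index agrees with Eq.~\eqref{data}. The waterfall field no longer grows heavier without bound, and its loops hold $S$ near the origin even for $m_{3/2}>\Hub$.

Several ingredients are known. Inverse-power potentials and their predictions are familiar from mutated and smooth hybrid inflation~\cite{Stewart,LP}, brane inflation~\cite{DSSol} and polynomial attractors~\cite{KLpoly}, and they can be written into a shift-symmetric superpotential at tree-level~\cite{KLR}. Collective symmetry breaking and discrete symmetries have been used to soften loop corrections to a Goldstone inflaton~\cite{ACCR,KW,DKS}. The SUSY model of Ref.~\cite{ACCR} retains the logarithm. Radiative flattening of a tree-level monomial was studied in Ref.~\cite{BT}. The radiative stabilization of $S$ is that of the O'Raifeartaigh model~\cite{OR,Huq}, which was used for uplifting in Ref.~\cite{OKKLT}. Closest in field content is the study of tribrid messengers by Antusch and Nolde~\cite{AN15}, where the slope comes from the tree-level K\"ahler potential. What is new here, to our knowledge, is a Coleman-Weinberg potential for hybrid inflation that is itself an inverse-power plateau, the criterion for this to happen, and its compatibility with KKLT.

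Section~\ref{model} defines the model and section~\ref{potential} derives its effective potential. The observables are computed in section~\ref{predictions} and the modulus is added in section~\ref{moduli}. We conclude in section~\ref{summary}. Two appendices treat the symmetries and general waterfall sectors. We set the reduced Planck mass to one, and work at one loop and at leading order in slow roll.

\section{The Model}\label{model}

We add three singlet superfields $A$, $X$, $B$ to those of Eq.~\eqref{WADK} and take
\begin{equation}\label{W}
W=\kappa S(H^2-M^2)+A(mH-\mu X)+yNXB\,,
\end{equation}
\begin{equation}\label{K}
\begin{split}
K={}&\tfrac12(N+N^*)^2+|S|^2+|H|^2+|A|^2+|X|^2\\
&+|B|^2+\tfrac12\kappa_{SN}|S|^2(N+N^*)^2+\ldots
\end{split}
\end{equation}
The K\"ahler potential is invariant under imaginary shifts of $N$, a symmetry broken only by $y$. The dots stand for all further terms allowed by the symmetries of Appendix~A, with coefficients of order one. All parameters in $W$ can be chosen positive. We write $N=(n_{\text{R}}+\ii\phi)/\sqrt2$ and define
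\begin{equation}\label{defs}
z=y^2|N|^2\,,\quad b=2\kappa^2M^2\,,\quad \beta=\frac{b}{m^2}\,.
\end{equation}
We require $\beta<1$.

During inflation $H=A=X=B=0$. These four fields are odd under a $\text{Z}_2$ symmetry, so the potential is stationary with respect to them. On this locus $W=-\kappa M^2S$ does not contain $N$, and $K$ does not contain $\phi$. The tree-level potential is therefore exactly independent of $\phi$. This remains true after adding any $\text{Z}_2$-even sector that respects the shift symmetry.

At $S=n_{\text{R}}=0$ we have $W=0$, the inflaton $\phi$ is canonically normalized, $z=y^2\phi^2/2$, and
\begin{equation}
V_0=\kappa^2M^4\simeq3\Hub^2\,.
\end{equation}
As in Ref.~\cite{ADK}, expanding $V=V_0\,\text{e}^K/K_{S\bar S}$ gives $m^2_{n_{\text{R}}}=2V_0(1-\kappa_{SN})$. This exceeds $\Hub^2$ for $\kappa_{SN}<5/6$, which is the only inequality we impose on a K\"ahler coefficient.

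After inflation the fields reach the supersymmetric vacuum
\begin{equation}\label{vac}
H=\pm M\,,\quad X=\frac m\mu H\,,\quad S=A=B=N=0\,.
\end{equation}
There $N$ and $B$ have the Dirac mass $yMm/\mu$. The mass matrix connecting $(S,A)$ with $(H,X)$ has a determinant of modulus $2\kappa M\mu$, so all six superfields are massive.

The reason for choosing Eq.~\eqref{W} can be seen by integrating out $X$ and $B$ at large $N$. Their equations of motion give $X=0$ and $B=\mu A/(yN)$, and hence
\begin{equation}\label{EFT}
\begin{split}
W_{\text{eff}}&=\kappa S(H^2-M^2)+mAH\,,\\
K_{\text{eff}}&\supset\left(1+\frac{\mu^2}{z}\right)|A|^2\,.
\end{split}
\end{equation}
The inflaton has dropped out of the superpotential. What remains is an O'Raifeartaigh model with squared mass $m^2/(1+\mu^2/z)$. Its vacuum energy is a smooth function of this mass and should therefore approach a constant as $1/z$. We now confirm this in the full theory.

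\section{Effective Potential}\label{potential}

We first keep only the renormalizable interactions, and return to the Planck-suppressed mass terms at the end of the section. In view of section~\ref{moduli} we allow for a displaced driving field and set $\sigma=2\kappa|S|$.

The phases of $S$ and $N$ can be removed from the mass matrices by an R-transformation and a rephasing of $B$. In the basis $(H,X,A,B)$ the fermion mass matrix is then
\begin{equation}
\MM=\begin{pmatrix}\sigma&0&m&0\\0&0&-\mu&\sqrt z\\ m&-\mu&0&0\\0&\sqrt z&0&0\end{pmatrix}=\MM_0+\sigma\,ee^{T}\,,
\end{equation}
with $e=(1,0,0,0)^T$. The squared mass matrices of the scalars and pseudoscalars are $\MM^2\mp b\,ee^T$.

The splitting has rank one, so we need only one element of the propagator. Let $t=p^2$ be the squared Euclidean momentum. The $(H,X)$ block of $\MM_0^2$ is
\begin{equation}\label{block}
\begin{pmatrix}m^2&-m\mu\\-m\mu&z+\mu^2\end{pmatrix},
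\end{equation}
which gives $e^T(t+\MM_0^2)^{-1}e=1/\Gamma$ with
\begin{equation}\label{Gamma}
\Gamma=t+m^2-\frac{m^2\mu^2}{t+\mu^2+z}\,.
\end{equation}
Since $\MM_0$ only connects $(H,X)$ with $(A,B)$, we have $e^T(\MM_0-\ii p)^{-1}e=\ii p/\Gamma$. Adding the rank-one term $\sigma ee^T$ turns this into $e^T(\MM-\ii p)^{-1}e=\ii p/(\Gamma+\ii\sigma p)$. The imaginary part of the last equation is
\begin{equation}\label{Gammasigma}
e^T(t+\MM^2)^{-1}e=\frac1{\Gamma_\sigma}\,,\qquad
\Gamma_\sigma=\Gamma+\frac{\sigma^2t}{\Gamma}\,.
\end{equation}

\emph{Waterfall.} The matrix $\MM^2-b\,ee^T$ is positive definite precisely when $\Gamma_\sigma>b$ at $t=0$. At that point $\Gamma_\sigma=m^2z/(z+\mu^2)$, whatever the value of $\sigma$. The trajectory is thus stable above, and tachyonic below,
\begin{equation}\label{zc}
\zc=\frac{\beta}{1-\beta}\,\mu^2\,.
\end{equation}
A displacement of $S$ does not move the critical point. In Eq.~\eqref{WADK}, by contrast, it adds directly to the mass of $H$. For $z\geq\zc$, Eq.~\eqref{Gamma} implies
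\begin{equation}\label{bounds}
t+b\leq\Gamma\leq t+m^2\,,\qquad \Gamma^2\geq4bt\,.
\end{equation}

\emph{One-loop potential.} Using $\det(t+\MM^2\pm b\,ee^T)=(1\pm b/\Gamma_\sigma)\det(t+\MM^2)$, the Coleman-Weinberg potential~\cite{CW} becomes
\begin{equation}\label{U}
U(z,\sigma)=\frac1{32\pi^2}\int_0^\infty t\,\dif t\,\ln\left(1-\frac{b^2}{\Gamma_\sigma^2}\right).
\end{equation}
At large $t$ the logarithm equals $-b^2/t^2+\mathcal O(t^{-3})$. The only divergence is therefore a constant, which renormalizes $V_0$. The slope is finite:
\begin{equation}\label{Uz}
\partial_zU=\frac{b^2m^2\mu^2}{16\pi^2}\int_0^\infty
\frac{(1-\sigma^2t/\Gamma^2)\,t\,\dif t}{(t+\mu^2+z)^2\,\Gamma_\sigma(\Gamma_\sigma^2-b^2)}\,.
\end{equation}
From now on we take $\sigma^2\leq b/4$. By Eq.~\eqref{bounds} the integrand is positive, so $U$ drives the inflaton towards $\zc$ from every $z>\zc$.

For $z\to\infty$ we have $\Gamma\to t+m^2$, and $z^2$ times the integrand is bounded by a constant times $t/(t+m^2)^3$. Its relative deviation from the limit is of order $\min\{1,(t+\mu^2)/z\}$. Integrating gives
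\begin{equation}\label{limit}
\partial_zU=\frac{c(\sigma)}{z^2}\left[1+\mathcal O\!\left(\frac{\ln z}{z}\right)\right],\qquad c(\sigma)>0\,.
\end{equation}
Applying $z\partial_z$ multiplies the integrand of Eq.~\eqref{Uz} by $-2z/(t+\mu^2+z)+\mathcal O(1/z)$, so we also have $z^3\partial_z^2U\to-2c(\sigma)$. At $\sigma=0$ the limiting integral is elementary, $c(0)=b^2\mu^2I(\beta)/(32\pi^2)$, where
\begin{equation}
I(\beta)=\frac{(1+\beta)\ln(1+\beta)+(1-\beta)\ln(1-\beta)}{\beta^2}
\end{equation}
lies between $1$ and $2\ln2$. The potential at large field values is thus
\begin{equation}\label{plateau}
V\simeq V_0\left(1-\frac{\phi_0^2}{\phi^2}\right),\qquad
\phi_0=\frac{\kappa\mu\sqrt{I(\beta)}}{2\pi y}\,.
\end{equation}
As a check, $c(0)$ equals $\mu^2m^2\,\partial U/\partial m^2$ evaluated at $z=\infty$, as Eq.~\eqref{EFT} requires. That equation also indicates that higher loops in $\kappa$ change $\phi_0$ but not the power of $\phi$.

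\emph{Driving field.} Differentiating Eq.~\eqref{U} with respect to $\sigma$ gives
\begin{equation}\label{Usigma}
\partial_\sigma U=\frac{b^2\sigma}{8\pi^2}\int_0^\infty\frac{t^2\,\dif t}{\Gamma\,\Gamma_\sigma(\Gamma_\sigma^2-b^2)}\,.
\end{equation}
By Eq.~\eqref{bounds}, $\Gamma_\sigma$ increases with $\Gamma$, and hence $\Gamma_\sigma\leq(t+m^2)(1+\sigma^2/4m^2)$. With $\int_0^\infty t^2\dif t/(t+m^2)^4=1/(3m^2)$ we obtain
\begin{equation}\label{force}
\partial_\sigma U\geq\frac{b^2\sigma}{24\pi^2m^2}\left(1+\frac{\sigma^2}{4m^2}\right)^{-3}.
\end{equation}
In particular, the mass of $S$ at the origin obeys
\begin{equation}\label{mS}
\frac{m_S^2}{\Hub^2}\geq\frac{\beta\kappa^2}{2\pi^2M^2}
\end{equation}
along the whole trajectory. For $\sqrt\beta\,\kappa\gg M$ this dominates the SUGRA contribution. The negative coefficient of $|S|^4$ required in Ref.~\cite{ADK} is then unnecessary.

We will also need convexity in $\sigma$. Applying $-\sigma\partial_\sigma$ to the logarithm of the integrand in Eq.~\eqref{Usigma} gives
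\begin{equation}
\frac{2\sigma^2t}{\Gamma}\left[\frac1{\Gamma_\sigma-b}+\frac1{\Gamma_\sigma}+\frac1{\Gamma_\sigma+b}\right]\leq\frac{3\sigma^2}{b}\leq\frac34\,,
\end{equation}
where we used $\Gamma_\sigma-b\geq t$, $\Gamma\geq b$ and $\Gamma^2\geq4bt$. Therefore
\begin{equation}\label{convex}
\partial_\sigma^2U\geq\frac{\partial_\sigma U}{4\sigma}>0\,.
\end{equation}

\emph{SUGRA corrections.} The terms omitted so far give the fields soft masses and bilinear terms of order $\Hub$, or of order $m_{3/2}$ if a modulus sector is present. These are much smaller than $m$, $\mu$ and $\sqrt b$. They matter only where they multiply the large mass of $X$ and $B$. Let $m_X^2$ and $m_B^2$ be the soft squared masses, and write the bilinear term as $m_{XB}\,yNXB+\text{c.c.}$ The supertrace of the fourth power of the masses then contains $4\tilde m^2z$, with $\tilde m^2=m_X^2+m_B^2+|m_{XB}|^2$. Space-time curvature adds a term of order $\Hub^2$ to $\tilde m^2$. To leading logarithmic accuracy, with a Planckian cutoff,
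\begin{equation}\label{soft}
\delta V\simeq\frac{\tilde m^2z}{16\pi^2}\ln z\,.
\end{equation}
The constant accompanying the logarithm depends on counterterms such as $y^2|N|^2|S|^2$ in $K$. We treat Eq.~\eqref{soft} as a theoretical uncertainty and estimate it below.

The hilltop of Ref.~\cite{ADK} comes from a term of this type, with $z\propto\phi^4$. Its slope is proportional to $\tilde m^2\ln(z/Q^2)$, where $Q$ is the renormalization scale. Fixing $Q$ there amounts to choosing the coefficient of a shift-violating counterterm. No such choice enters Eq.~\eqref{plateau}.

\section{Predictions}\label{predictions}

Without a modulus sector $\sigma=0$. It is convenient to define a function $g(z)$ by
\begin{equation}\label{g}
\partial_zU=\frac{b^2\mu^2}{32\pi^2\,z\,g(z)}\,.
\end{equation}
We use $(\dif z/\dif\phi)^2=2y^2z$, $b^2=4\kappa^2V_0$ and $V\simeq V_0$. The slow-roll parameter $\epsilon$ is smaller than $|\eta|$ by a loop factor. The relations $\Ne=\int V\dif\phi/V'$, $\spec=1+2\eta$ and $A_{\text{s}}=V^3/(12\pi^2V'^2)$ then read
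\begin{align}
\Ne&=\frac{4\pi^2}{\kappa^2y^2\mu^2}\int_{\zc}^{z_*}g\,\dif z\,,\label{Ne}\\
(1-\spec)\Ne&=\left(1+\frac{2z_*g_*'}{g_*}\right)\frac{1}{z_*g_*}\int_{\zc}^{z_*}g\,\dif z\,,\label{ns}\\
A_{\text{s}}&=\frac{8\pi^2V_0\,z_*g_*^2}{3\,y^2\kappa^4\mu^4}\,,\label{As}
\end{align}
where a star denotes horizon exit and $g'=\dif g/\dif z$.

By Eq.~\eqref{limit} and the statement following it, $g/z\to1/I$ and $zg'/g\to1$. The first factor in Eq.~\eqref{ns} tends to $3$ and the rest to $1/2$. For $z_*\gg m^2,\mu^2,\zc$ we obtain
\begin{equation}\label{main}
\begin{gathered}
\spec=1-\frac{3}{2\Ne}\,,\qquad
\frac{\dif\spec}{\dif\ln k}=-\frac{3}{2\Ne^2}\,,\\
r=\frac{\sqrt2\,\phi_0}{\Ne^{3/2}}\,,
\end{gathered}
\end{equation}
with $z_*=\kappa y\mu\sqrt{I\Ne/2}/\pi$. Neither $\spec$ nor its running contains a coupling.

For $V_0^{1/4}\simeq10^{-3}$ and reheating temperatures above $10^9$~GeV, the usual matching~\cite{LL} at $k=0.05\,\text{Mpc}^{-1}$ gives $\Ne\simeq50$--$54$. Hence $\spec\simeq0.970$--$0.972$, and the running is about $-6\times10^{-4}$. For $50\leq\Ne\leq52$ the value~\eqref{main} lies within both $1\sigma$ intervals of Eq.~\eqref{data}. At $\Ne=52$ the logarithmic potential misses their centers by $3.9\sigma$ and $2.7\sigma$.

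The limit is reached early. This can be seen analytically for $m\ll\mu$ and $\beta\ll1$. In that case $\zc\to0$, and $t$ is negligible against $z+\mu^2$ in Eqs.~\eqref{Gamma} and~\eqref{Uz}, which gives $g=z+\mu^2$. With $\rho=z_*/\mu^2$, Eq.~\eqref{ns} becomes
\begin{equation}\label{cross}
(1-\spec)\Ne=\frac32+\frac{\rho-1}{2(\rho+1)^2}\,.
\end{equation}
At $\rho=0$ this is the logarithmic result. For every $\rho\geq1$ it lies between $3/2$ and $25/16$, so that $\spec$ differs from Eq.~\eqref{main} by at most $1/(16\Ne)\simeq0.001$.

For general parameters the slope also has a closed form. Put $Z=z+\mu^2$, and let $\lambda_\pm$ be the eigenvalues of the matrix~\eqref{block} with its first entry replaced by $m^2+j$. They satisfy $\partial_z\lambda_-=1-\partial_z\lambda_+=(\lambda_+-Z)/(\lambda_+-\lambda_-)$. Differentiating the Coleman-Weinberg sum over eigenvalues gives
\begin{equation}\label{closed}
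\begin{split}
\partial_zU&=\frac{\ell(b)+\ell(-b)-2\ell(0)}{32\pi^2}\,,\\
\ell(j)&=Z\ln\frac{\lambda_+}{Z}-\frac{(\lambda_+-Z)\lambda_-}{\lambda_+-\lambda_-}\ln\frac{\lambda_+}{\lambda_-}\,.
\end{split}
\end{equation}

As an example with a single mass scale, take $m=\mu=2\kappa M$, so that $\beta=1/2$ and $\zc=m^2$. Table~\ref{tabg} lists values of $g$ obtained by substitution in Eq.~\eqref{closed}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$z/m^2$&1&6&11&16&21&26\\\hline
$g/m^2$&3.76&11.97&17.75&23.21&28.52&33.75\\\hline
\end{tabular}
\caption{\label{tabg}The function $g$ for $m=\mu$ and $\beta=1/2$.}
\end{table}

For $z_*=21m^2$, Simpson's rule and a central difference applied to the table give $\int g\,\dif z\simeq348\,m^4$ and $g'_*\simeq1.05$. Then $(1-\spec)\Ne\simeq1.48$, again close to $3/2$. With $\Ne=52$, Eq.~\eqref{Ne} gives $M\simeq0.031\,y$ and Eq.~\eqref{As} gives $A_{\text{s}}\simeq1.5\times10^{-3}y^4$, for any $\kappa$. The observed amplitude $A_{\text{s}}=2.1\times10^{-9}$ fixes
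\begin{equation}\label{example}
y\simeq0.034\,,\qquad M\simeq1.05\times10^{-3}\,.
\end{equation}
For $\kappa=0.7$ we then have
\begin{equation}\label{example2}
\begin{gathered}
\Hub\simeq4.5\times10^{-7}\,,\qquad\phi_*\simeq0.28\,,\\
r\simeq2\times10^{-5}\,,\qquad m_S>100\,\Hub\,.
\end{gathered}
\end{equation}
Near $\zc$ the lightest squared waterfall mass falls by more than $10^6\,\Hub^2$ per e-fold, so the transition is fast.

It remains to estimate the effect of Eq.~\eqref{soft}. Treating the logarithm as constant, it adds $\eta_0V_0\phi^2/2$ to Eq.~\eqref{plateau}, where
\begin{equation}
\eta_0=\frac{y^2\ln z_*}{16\pi^2}\,\frac{\tilde m^2}{V_0}\,.
\end{equation}
The slow-roll equation becomes $\dif\phi^4/\dif\Ne=8\phi_0^2+4\eta_0\phi^4$. Its solution gives $\eta=\eta_0-3\eta_0/(\text{e}^{4\eta_0\Ne}-1)$, and hence
\begin{equation}\label{dns}
\delta\spec\simeq5\eta_0\simeq-4\times10^{-4}\,\frac{\tilde m^2}{V_0}\,,
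\end{equation}
where the number refers to the example. K\"ahler coefficients of order one thus change $\spec$ by about $10^{-3}$, a third of the present error. If $\eta_0<0$, the potential has a maximum at $\phi\simeq(4|\eta_0|\Ne)^{-1/4}\phi_*$. This lies beyond the observable range, and inflation must start below it.

\section{Moduli Stabilization}\label{moduli}

We now add a KKLT sector, describing the uplift by a nilpotent superfield $Y$~\cite{FKL}:
\begin{equation}
\begin{split}
W_{\text{tot}}&=W+W_0-C\,\text{e}^{-aT}+DY\,,\\
K_{\text{tot}}&=K-3\ln(T+T^*)+|Y|^2\,.
\end{split}
\end{equation}
All constants are positive. As noted in section~\ref{model}, the tree-level potential stays flat in $\phi$. We have to check the stability of $T$, $S$ and $n_{\text{R}}$, the shape of the loop potential, and the final vacuum.

At $S=n_{\text{R}}=0$ the potential depends on $\text{Im}\,T$ only through a term proportional to $-\cos(a\,\text{Im}\,T)$, so we set $\text{Im}\,T=0$. Define
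\begin{equation}
\begin{gathered}
x=a\,\text{Re}\,T\,,\qquad w=W_0-C\text{e}^{-x}\,,\\
q=\tfrac23xC\text{e}^{-x}\,,\qquad u=q/w\,.
\end{gathered}
\end{equation}
The potential is
\begin{equation}\label{VT}
V=\left(\frac a{2x}\right)^3\left(3q^2-6qw+E\right),
\end{equation}
with $E=D^2+\kappa^2M^4$ during inflation and $E=D^2$ afterwards. Using $\partial_xq=-q(x-1)/x$ and $\partial_xw=3q/(2x)$, the condition $\partial_xV=0$ becomes
\begin{equation}\label{stat}
\frac{V}{m_{3/2}^2}=2(x-1)u(1-u)-3u^2\,,
\end{equation}
where $m_{3/2}=(a/2x)^{3/2}w$. At such a point the squared modulus mass $m_T^2=\frac23x^2\partial_x^2V$ is given by
\begin{equation}\label{mT}
\begin{split}
\frac{m_T^2}{m_{3/2}^2}=2u\big[&2(x-1)^2(2u-1)+9xu\\
&-(4x-6)(1-u)\big]\,.
\end{split}
\end{equation}
It is positive for $\frac12\leq u\leq1$.

Choose $W_0/C$ such that $u=3/4$ at $x=10$. If $E$ is such that this point is stationary, Eqs.~\eqref{stat} and~\eqref{mT} give
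\begin{equation}\label{KKLTex}
m_{3/2}=\tfrac43\,\Hub\,,\qquad m_T^2=210\,m_{3/2}^2\,.
\end{equation}
Lowering $E$ moves the minimum to smaller $x$ and larger $u$. It reaches $V=0$ at $u=2(x-1)/(2x+1)$, that is at $x\simeq9.87$. This fixes $D$, which is the usual tuning of the cosmological constant. The difference of the two values of $E$ is $\kappa^2M^4$, and it is matched by the overall scale $C$. From here on we absorb the factor $(a/2x)^{3/2}$ into $\kappa$, $m$, $\mu$ and $y$. Since $\dif V/\dif E=(a/2x)^3$ along the branch of minima, $V$ agrees with $V_0$ to about $2\%$.

The modulus sector breaks the R-symmetry and generates the linear term
\begin{equation}\label{tadpole}
V\supset(3u-1)\,m_{3/2}\,\kappa M^2(S+S^*)\,.
\end{equation}
Its form does not depend on how the uplift is described, and it is the term found to be fatal in Ref.~\cite{MP}. There it is balanced only by a mass of order $\Hub$. Here it is balanced by $U$. Minimizing over the phase of $S$ leaves $U-(3u-1)m_{3/2}M^2\sigma$. This function decreases at $\sigma=0$ and is convex up to $\sigma=\sqrt b/2$ by Eq.~\eqref{convex}. By Eq.~\eqref{force} it increases at that endpoint if
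\begin{equation}\label{condition}
(3u-1)\,m_{3/2}<\frac{\kappa^2\beta\sqrt b}{24\pi^2(1+\beta/16)^3}\,.
\end{equation}
Under this sufficient condition there is a unique minimum $\sigma(z)$ in the interval for every $z\geq\zc$. Both components of $S$ have squared masses of at least one fifth of the bound~\eqref{mS}.

For the parameters~\eqref{example}, \eqref{example2} and~\eqref{KKLTex}, the two sides of Eq.~\eqref{condition} are $1.7\,\Hub$ and $2.2\,\Hub$, so the condition holds. The tree-level mass of $S$ and its mixing with $T$ are corrections of relative order $m_{3/2}^2/m_S^2$. The squared mass of $n_{\text{R}}$ increases by $4m_{3/2}^2$, from $|K_NW_{\text{tot}}|^2$.

The plateau survives the displacement. Because the potential is stationary in the heavy fields, its slope along the valley is $\partial_zU(z,\sigma(z))$, which is positive. Differentiating the stationarity condition gives $\dif\sigma/\dif z=-\partial_z\partial_\sigma U/\partial_\sigma^2U=\mathcal O(z^{-2})$. Eq.~\eqref{limit} and its derivative therefore hold along the valley, with the constant $c(\sigma(\infty))$. The relative change in $\phi_0^2$ is of order $\sigma^2/m^2$, which is below $0.1$ in the example. It can be absorbed in the normalization of $A_{\text{s}}$ and does not affect the limit~\eqref{main} of $\spec$. The waterfall takes place at the value~\eqref{zc}.

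For canonical $X$ and $B$ the soft terms are $m_X^2=m_B^2=V+m_{3/2}^2$ and $m_{XB}=(2-3u)m_{3/2}$. They contribute $3.2\,V_0$ to $\tilde m^2$, so Eq.~\eqref{dns} again gives a shift of about $10^{-3}$. Finally, the smallest supersymmetric mass in the vacuum~\eqref{vac} is $yM\simeq60\,m_{3/2}$, so the soft terms do not destabilize it.

\section{Summary and Conclusions}\label{summary}

We have shown that the logarithmic potential of loop-driven hybrid inflation can be avoided while keeping the solution of the $\eta$-problem of Ref.~\cite{ADK}. In the renormalizable model~\eqref{W} the one-loop slope is finite, and the potential approaches an inverse-square plateau. The spectral index tends to $1-3/(2\Ne)\simeq0.971$, in agreement with current data, and no K\"ahler coefficient or soft term is fitted to obtain it. We estimate that such terms shift it by about $10^{-3}$. Tensor modes are unobservably small and the running is about $-6\times10^{-4}$.

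The same loop stabilizes the driving field, and the critical point is independent of the displacement of that field. We gave a sufficient condition for inflation to proceed in the presence of a single-exponential KKLT sector, and an example with $m_{3/2}=4\Hub/3$. This is one to two orders of magnitude above the bound found for the original model~\cite{MP}.

Our analysis has limits. Eqs.~\eqref{dns} and~\eqref{condition} restrict it to gravitino masses of at most a few times $\Hub$. As in Ref.~\cite{ADK}, the shift symmetry is assumed, and the singlet waterfall breaks a $\text{Z}_2$ symmetry whose domain walls must be removed in a complete model. We have not specified the couplings to matter, so the reheating temperature enters only through $\Ne$.

\section*{Appendix A: Symmetries of the Model}

Table~\ref{charges} lists an R-symmetry, under which $W$ has charge $2$, two parities, and two $\text{U}(1)$ symmetries broken only by $\mu$ and $y$. We treat these two couplings as holomorphic spurions, and take $y$ to be the only source of shift symmetry breaking.

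\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
&$S$&$H$&$A$&$X$&$B$&$N$&$\mu$&$y$\\\hline
R&2&0&2&0&2&0&0&0\\\hline
$\text{Z}_2$&$+$&$-$&$-$&$-$&$-$&$+$&$+$&$+$\\\hline
$\text{Z}_2'$&$+$&$+$&$+$&$+$&$-$&$-$&$+$&$+$\\\hline
$\text{U}(1)_X$&0&0&0&1&0&0&$-1$&$-1$\\\hline
$\text{U}(1)_B$&0&0&0&0&1&0&0&$-1$\\\hline
\end{tabular}
\caption{\label{charges}Charges of the superfields and spurions.}
\end{table}

The R-symmetry makes $W$ linear in $S$, $A$ and $B$. The field $N$ must come with $y$, and hence with $XB$. This excludes $N^2$, $SN^2$ and $NHB$, while $\text{Z}_2'$ excludes a mass term $XB$. Every other factor of $X$ comes with $\mu$. Eq.~\eqref{W} is thus the most general superpotential up to Planck-suppressed terms.

The leading direct couplings between $S$ and the messengers arise from $\mu SHX$ in $W$ and $\mu H^*X$ in $K$. By Eq.~\eqref{logcoef} below, they give a logarithm with a coefficient of order $b^2\mu^2/(16\pi^2)$. Its slope is smaller than that of the plateau by a factor of order $z_*$, which is $5\times10^{-5}$ in the example.

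\section*{Appendix B: General Waterfall Sectors}

Let $\sP\geq0$, $\sQ\geq0$ and $\Delta$ be real symmetric matrices of any size. Suppose that, up to states whose contributions cancel in the supertrace, the squared fermion masses are the eigenvalues of $\sP+z\sQ$ and the squared boson masses are those of $\sP+z\sQ\pm\Delta$. Suppose also that the latter are positive for some $z_1$, and hence for all $z\geq z_1$. The model~\eqref{WADK} has $\sP=0$, $\sQ=1$ and $\Delta=b$. Ours, at $S=0$, has $\sQ=\diag(0,1)$ and $\Delta=\diag(b,0)$.

We claim that $\partial_zU\geq0$ for $z\geq z_1$, and that exactly one of the following holds:
\begin{enumerate}
\item[(i)] $\Delta\sQ\neq0$, and $z\,\partial_zU$ has a positive limit as $z\to\infty$.
\item[(ii)] $\Delta\sQ=0$, and $z^2\partial_zU$ has a positive limit.
\item[(iii)] $\Delta\sQ=0$, and the spectrum splits into a supersymmetric part and a $z$-independent part, so that there is no slope and no waterfall.
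\end{enumerate}

To prove this, let $R_0=(t+\sP+z\sQ)^{-1}$ and $R_\pm=(R_0^{-1}\pm\Delta)^{-1}$. The slope is the integral of $t\Tr[\sQ(R_++R_--2R_0)]/(32\pi^2)$. The identity $R_\pm=R_0\mp R_0\Delta R_0+R_0\Delta R_\pm\Delta R_0$ gives
\begin{equation}\label{general}
\partial_zU=\int_0^\infty\!\frac{t\,\dif t}{32\pi^2}\Tr\left[\sQ R_0\Delta(R_++R_-)\Delta R_0\right].
\end{equation}
This is non-negative, being the trace of a product of two positive semidefinite matrices.

In fixed mass units, all three resolvents are $\mathcal O(1/(t+1))$ uniformly in $z\geq z_1$. Let $\Pi$ project onto the range of $\sQ$. Then
\begin{equation}\label{RPi}
R_0\Pi=(1-R_0\sP)(t+z\sQ)^{-1}\Pi=\mathcal O\!\left(\frac1{t+z}\right).
\end{equation}
The integrand of Eq.~\eqref{general} is therefore $\mathcal O((t+z)^{-2})$. We substitute $t=z\tau$ and use dominated convergence. In a basis where $\sQ=\diag(q_i)$,
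\begin{equation}\label{logcoef}
z\,\partial_zU\to\sum_{i,j}\frac{\Delta_{ij}^2}{16\pi^2}\int_0^\infty\frac{q_i\,\tau\,\dif\tau}{(\tau+q_i)^2(\tau+q_j)}\,.
\end{equation}
This is positive precisely when $\Delta\sQ\neq0$, which is case (i).

If $\Delta\sQ=0$, Eq.~\eqref{RPi} gives $\Delta R_0\Pi=-\Delta R_0\sP(t+z\sQ)^{-1}\Pi$. Now $z^2$ times the integrand is $\mathcal O(t/(t+1)^3)$, so $z^2\partial_zU$ has a finite limit. Let $\sP_L=(1-\Pi)\sP(1-\Pi)$. As $z\to\infty$, $R_0$ tends to $(t+\sP_L)^{-1}(1-\Pi)$. The $R_\pm$ tend to matrices that are positive definite on the kernel of $\sQ$, which contains the range of $\Delta$. The limit is therefore positive, giving case (ii), unless $\Delta\sP_L^n(1-\Pi)\sP\Pi=0$ for all $n\geq0$.

In that event, consider the space spanned by the ranges of $\Pi$ and of all $\sP_L^n(1-\Pi)\sP\Pi$. It is invariant under $\sP$ and $\sQ$ and is annihilated by $\Delta$, while $\sQ$ vanishes on its orthogonal complement. This is case (iii), and the claim follows.

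The operator $z\partial_z$ multiplies a resolvent $R$ by the bounded factor $-z\sQ R$. The same estimates thus allow the limits in (i) and (ii) to be differentiated. For $z\propto\phi^{2k}$, the resulting large-field predictions are
\begin{equation}
\spec=\begin{cases}1-\dfrac1{\Ne}&\text{in case (i)}\,,\\[2ex]
1-\dfrac{2k+1}{(k+1)\Ne}&\text{in case (ii)}\,.\end{cases}
\end{equation}
Within this class, a working model avoids the logarithm if and only if the driving field couples to none of the fields whose mass grows with the inflaton.

\end{document}
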